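\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ov{\overline}
\def\GeV{~{\rm GeV}}

\begin{document}

\title{An Anomaly-Free High-Quality Axion Model with
Intermediate-Scale Supersymmetry Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a KSVZ axion model with superpartners at $m\sim10^{10}$~GeV in
which the Peccei--Quinn (PQ) symmetry is an accident of a $U(1)'\times Z_6^R$
gauge symmetry. No Green--Schwarz mechanism is used. With every allowed
Planck-suppressed operator included, the PQ-violating potential is of order
$m^{11}/M_{Pl}^7$ at each order of perturbation theory, and
$\Delta\ov\theta\lesssim10^{-12}$. The model has six extra quark flavors. This
is the minimum at this scale for any anomaly-free Abelian symmetry, given
gravity mediation, tree-level masses and gauge-invariant Yukawa couplings. The
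axion decay constant is bounded above and below by the soft terms. The PQ
symmetry can break after inflation, since each axion string carries one domain
wall and all the new heavy particles can decay. The proton is stable. The gauge
couplings can unify at $7\times10^{16}$~GeV and remain perturbative up to the
Planck scale, and the observed Higgs mass corresponds to $\tan\beta\simeq1.2$.
\end{abstract}

\maketitle

\section{Introduction}

The Peccei--Quinn (PQ) solution of the strong CP problem~\cite{PQ} raises two
questions. One is the origin of the axion decay constant $f_a$. The other is
the quality problem: quantum gravity is expected to violate global symmetries,
yet it must not shift $\ov\theta$ by more than $10^{-10}$~\cite{quality}.

Barger, Chiang, Jiang and Li~\cite{BCJL} addressed both in a supersymmetric
KSVZ~\cite{KSVZ} model with all superpartners at an intermediate scale. Soft
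terms set $f_a$, a gauged $Z_N$ protects the axion, and the extra quarks make
the gauge couplings unify. Their $Z_N$ is anomalous and relies on the
Green--Schwarz mechanism. This brings in a second axion coupled to QCD, whose
own quality is a separate question~\cite{BD,Big}. The axion strings of the
model carry three domain walls, and its extra quarks have no decay couplings.
Hall, Nomura and Shirai~\cite{HNS} later combined intermediate-scale
supersymmetry, unification, a decay constant set by soft terms and domain wall
number one, but with the PQ symmetry imposed.

Gauge protection has been studied for superpartners much lighter than
$f_a$~\cite{BGW,HISY,BM}, with Green--Schwarz $U(1)$'s~\cite{GS25}, and with
anomaly-free $U(1)$'s~\cite{quality,FISY,BDM}. Lu, Reece and Sun~\cite{LRS}
showed that such protection tends to fail when the PQ symmetry breaks after
inflation, because of stable domain walls, stable relics or Landau poles.
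Three recent constructions meet this challenge. Banks, Kongsore and
Weiner~\cite{Big} use three $U(1)$'s and ten extra quarks, and forbid PQ
violation below dimension 16. Di~Luzio {\it et al.}~\cite{DDNN} use
$SU({\cal N})^2$ with ${\cal N}\geq15$ extra flavors, and are left with a
stable neutral baryon. Davighi, Greljo and Ponce D\'iaz~\cite{DGP} use a $U(1)$
that also stabilizes the proton. These models are not supersymmetric and take
the symmetry-breaking scales as inputs. To our knowledge none of them has gauge
coupling unification.

In this paper we construct a model that keeps the unification and the origin
of $f_a$ found in Ref.~\cite{BCJL}, needs no Green--Schwarz mechanism, and
avoids the three problems of Ref.~\cite{LRS}. We know of no earlier model with
all these properties. Its only input scales are the soft mass
$m\sim10^{10}$~GeV and the reduced Planck mass $M=2.435\times10^{18}$~GeV. A
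gauged $U(1)'$ breaks at $\sqrt{mM}$, and the PQ symmetry breaks at $m$. We
bound every PQ-violating operator, including those that act only through
loops, and find
\be
\delta V={\cal O}(m^{11}/M^7)~. \label{main}
\ee
We also show that this is the best possible for the matter content. In a broad
class of anomaly-free models with $n$ extra quark flavors, a term
$\delta V\sim m^{n+5}/M^{n+1}$ is always allowed. At $m\sim10^{10}$~GeV this
requires $n\geq6$, and our model has $n=6$. An anomaly-free version of the
$Z_N$ of Ref.~\cite{BCJL} would need $n\geq10$.

Several ingredients are known. A $U(1)$ linking two anomalous sectors is due to
Barr and Seckel~\cite{quality}; see also Ref.~\cite{FISY}. The Standard Model
(SM) quarks share in the anomaly cancellation in Refs.~\cite{BDM,Big}, and
Ref.~\cite{Big} also proposes restoring only the one-wall field after
inflation. We use the Kim--Nilles $\mu$ term~\cite{KN}, a flat direction lifted
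by a Planck-suppressed quartic term~\cite{MSY}, a PQ-breaking sector of the
type in Ref.~\cite{HNS}, and the anomaly-free $Z_6^R$ of the supersymmetric
SM~\cite{Z6}. Proton stability from baryon number modulo three appears in
Refs.~\cite{IR,DGP}.

\section{The Anomaly-Free KSVZ Axion Model}
\label{sec:model}

The gauge group is $SU(3)_C\times SU(2)_L\times U(1)_Y\times U(1)'\times
Z_6^R$. The chiral superfields are listed in Table~\ref{tab:fields}, with
$U(1)'$ charge $x$ and $Z_6^R$ charge $R$. The superpotential has $R=2$. The
extra fields with SM charges are those of Ref.~\cite{BCJL} plus three
${\bf5}+\ov{\bf5}$. We call all the fields in the table other than $\Phi$ and
$\ov\Phi$ {\it matter fields}. Their charges satisfy
\be
x=16\,p+r-\frac B3~,\qquad p\in\mathbb{Z}~,\quad r\in\{0,\pm1\}~. \label{split}
\ee
Only $x$ and $R$ are imposed. We shall find that $p$ is the PQ charge and $B$
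is baryon number.

\begin{table}[t]
\caption{The chiral superfields. In a row with two fields the entries are given
in order, and the second field is in the conjugate SM representation.
\label{tab:fields}}
\begin{center}
\renewcommand{\arraystretch}{0.8}
\begin{tabular}{|c|c|c|c|c||c|c|c|}
\hline
Fields & Copies & SM & $x$ & $R$ & $p$ & $r$ & $B$\\
\hline
$q$ & 3 & $({\bf3},{\bf2},1/6)$ & $-1/9$ & 3 & 0 & 0 & $1/3$\\
$u^c$ & 3 & $(\ov{\bf3},{\bf1},-2/3)$ & $10/9$ & 3 & 0 & 1 & $-1/3$\\
$d^c$ & 3 & $(\ov{\bf3},{\bf1},1/3)$ & $10/9$ & 3 & 0 & 1 & $-1/3$\\
$\ell$ & 3 & $({\bf1},{\bf2},-1/2)$ & $1$ & 3 & 0 & 1 & 0\\
$e^c$ & 3 & $({\bf1},{\bf1},1)$ & 0 & 3 & 0 & 0 & 0\\
$N$ & 3 & singlet & 0 & 3 & 0 & 0 & 0\\
$H_d,H_u$ & 1 & $({\bf1},{\bf2},-1/2)$ & $-1,-1$ & $2,2$ & $0,0$ & $-1,-1$ & 0\\
\hline
$Q,\ov Q$ & 1 & $({\bf3},{\bf2},1/6)$ & $152/9,-134/9$ & $2,2$ & $1,-1$ & $1,1$ & $\pm1/3$\\
$D,\ov D$ & 2 & $({\bf3},{\bf1},-1/3)$ & $8/9,10/9$ & $1,3$ & $0,0$ & $1,1$ & $\pm1/3$\\
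$\Delta,\ov\Delta$ & 1 & $({\bf3},{\bf1},-1/3)$ & $-133/9,151/9$ & $3,1$ & $-1,1$ & $1,1$ & $\mp2/3$\\
$\Psi,\ov\Psi$ & 1 & $({\bf3},{\bf1},-1/3)$ & $-142/9,-2/9$ & $0,4$ & $-1,0$ & $0,0$ & $\mp2/3$\\
$L,\ov L$ & 2 & $({\bf1},{\bf2},-1/2)$ & $15,-17$ & $3,1$ & $1,-1$ & $-1,-1$ & 0\\
$L',\ov L{}'$ & 1 & $({\bf1},{\bf2},-1/2)$ & $-1,-1$ & $1,3$ & $0,0$ & $-1,-1$ & 0\\
\hline
$S$ & 1 & singlet & 16 & 4 & 1 & 0 & 0\\
$X,\ov X$ & 1 & singlet & $-32,33$ & $0,0$ & $-2,2$ & $0,1$ & 0\\
$\xi$ & 4 & singlet & $-1$ & 2 & 0 & $-1$ & 0\\
$\ov\xi$ & 1 & singlet & $1$ & 5 & 0 & $1$ & 0\\
$\Sigma,\ov\Sigma$ & 2 & singlet & $44/3,-50/3$ & $5,5$ & $1,-1$ & $-1,-1$ & $\pm1$\\
\hline
$\Phi,\ov\Phi$ & 1 & singlet & $1,-1$ & $2,5$ & $0,0$ & & 0\\
\hline
\end{tabular}
\end{center}
\end{table}

We make three assumptions. First, supersymmetry breaking is gravity mediated
by gauge-neutral hidden fields $Z$ with $F_Z/M\sim m$. Second, the hidden
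sector breaks $Z_6^R$ only through $w=\langle W\rangle/M^3\sim m/M$, which has
$(x,R)=(0,2)$. Third, there are no other charged fields below $M$, and every
gauge-invariant term may appear with an arbitrary phase and a coefficient up to
order one in units of $M$.

With flavor indices and most coefficients suppressed, the superpotential
contains
\begin{align}
W\supset{}& qu^cH_u+qd^cH_d+\ell e^cH_d+\ell NH_u+wMNN \nonumber\\
&+yS\Psi\ov\Psi+\kappa XS^2+X\ov X\xi+\frac{\lambda_\Phi}{M}(\Phi\ov\Phi)^2
+\frac{\ov\Phi^2}{M}\left(Q\ov Q+D\ov D+\Delta\ov\Delta+\ov\xi\,\ov\xi\right)
\nonumber\\
&+\frac{\Phi^2}{M}\left(H_uH_d+L\ov L+L'\ov L{}'+\Sigma\ov\Sigma+\xi\xi\right)
+\frac{\Phi\ov\Phi}{M}\,\xi\ov\xi~. \label{W}
\end{align}

The product $\Phi\ov\Phi$ has $R=1$, so it has no mass term. Along the D-flat
direction $|\Phi|=|\ov\Phi|=v$, with a negative soft mass squared and the
phase at its minimum,
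\be
V=-2m_\Phi^2v^2-2\lambda_\Phi|A_\Phi|\frac{v^4}{M}+8\lambda_\Phi^2\frac{v^6}{M^2}
\quad\Longrightarrow\quad
\frac{v^2}{M}=\frac{|A_\Phi|+\sqrt{|A_\Phi|^2+12m_\Phi^2}}{12\lambda_\Phi}~.
\ee
Hence all the mass terms in Eq.~(\ref{W}) are of order $m$, and
\be
\eta\equiv v/M\sim\sqrt{m/M}
\ee
is our expansion parameter. As a benchmark we take
$m_\Phi=|A_\Phi|=m=10^{10}$~GeV and $\lambda_\Phi=0.55$. This gives
$v=1.3\times10^{14}$~GeV and $\eta^2=2.85\times10^{-9}$.

If the soft squared masses of $\Phi$ and $\ov\Phi$ differ by $\delta m^2$, the
$U(1)'$ D-term shifts each scalar squared mass by $-x\,\delta m^2/2$. We take
$|\delta m^2|\leq m^2/8$ and include the shift in the soft masses.

As in Ref.~\cite{BCJL}, one combination $H$ of $H_u$ and $H_d^*$ is tuned to be
light, so the theory below $m$ is the SM with an axion. No singlet has a
renormalizable coupling to $H_uH_d$, and the exchange of $\Phi$, $\ov\Phi$ and
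the $U(1)'$ multiplet is suppressed by $m^2/v^2$. The tree-level matching
condition for $V=\lambda|H|^4$ is therefore
\be
\lambda(m)=\tfrac18\,(g_2^2+g_Y^2)\cos^22\beta+{\cal O}(\eta^2)~. \label{match}
\ee

\section{Axion Quality and Peccei--Quinn Symmetry Breaking}
\label{sec:quality}

\subsection{Anomaly Cancellation}

Table~\ref{tab:anom} lists the contributions to the six anomalies that involve
$U(1)'$. Each row sums to zero.

\begin{table}[t]
\caption{The $U(1)'$ anomalies. Each column includes all copies and the barred
partners. The first two rows are the sums of $x$ over color triplets and
antitriplets, and over weak doublets. \label{tab:anom}}
\begin{center}
\renewcommand{\arraystretch}{0.8}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
 & Families, $H_{u,d}$ & $Q$ & $D$ & $\Delta$ & $\Psi$ & $L,L'$ & Singlets\\
\hline
$SU(3)_C^2$ & 6 & 4 & 4 & 2 & $-16$ & 0 & 0\\
$SU(2)_L^2$ & 0 & 6 & 0 & 0 & 0 & $-6$ & 0\\
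${\rm Tr}\,Y^2x$ & 6 & $1/3$ & $4/3$ & $2/3$ & $-16/3$ & $-3$ & 0\\
${\rm Tr}\,Yx^2$ & $-20/3$ & $572/9$ & $8/9$ & $568/9$ & $-2240/9$ & 128 & 0\\
${\rm Tr}\,x^3$ & $80/3$ & $81904/9$ & $112/9$ & $40382/9$ & $-106048/9$ & $-6156$ & $12938/3$\\
${\rm Tr}\,x$ & 20 & 12 & 12 & 6 & $-48$ & $-12$ & 10\\
\hline
\end{tabular}
\end{center}
\end{table}

Under $Z_6^R$ the gauginos have charge 1 and the other fermions have charge
$R-1$. Every vector-like pair with SM charges has total $R=4$. The $SU(3)_C$
anomaly, from the gluino, the families and the six extra flavors, is
$6+24+12=42$. The $SU(2)_L$ anomaly, which also includes the Higgsinos, is
$4+24+12+2=42$. Both vanish modulo 6. These are the standard conditions on a
discrete gauge symmetry~\cite{BD,HISY}.

The anomalies of $Z_6^R$ with two Abelian gauge fields also vanish modulo 6,
when the charges are normalized to the integers $6Y$ and $9x$. Those involving
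hypercharge vanish because $6Y$ times the dimension of each multiplet is a
multiple of 6. In ${\rm Tr}\,(R-1)(9x)^2$ each multiplet contributes a multiple
of 3, and exactly six contribute an odd number: $\Phi$, $\ov X$ and the four
$\xi$. The gravitational $R$ anomaly and those nonlinear in $R$ depend on the
hidden sector or on Planck-scale states. As in Ref.~\cite{HISY}, we do not
impose them.

\subsection{Selection Rules}

It is not enough to examine operators built from the fields with vacuum
expectation values (VEVs). Operators containing heavy matter can be closed into
loops and may dominate~\cite{Bonnefoy,BDM,DGP}. Equation~(\ref{split}) lets us
treat all operators together.

We give each term a {\it weight} $u$, which counts powers of $\eta$. The fields
$\Phi,\ov\Phi$ and the superspace derivatives have weight 1. Matter fields, $w$
and spacetime derivatives have weight 2, gauge field strengths $W_\alpha$ have
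weight 3, and $Z$ has weight 0. We shall establish two facts.
\begin{itemize}
\item[(a)] Every allowed term containing a matter field has $u\geq4$ in the
K\"ahler potential $K$, and $u\geq6$ in $W$.
\item[(b)] Every allowed term that violates $p$ has $u\geq18$ in $K$, and
$u\geq20$ in $W$.
\end{itemize}
Derivatives and field strengths only add weight (at least 6 in an F-term), so
we omit them. A term is then a monomial in $k$ matter fields times a {\it
dressing} made of $\Phi$, $\ov\Phi$ and $w$. In $K$ their conjugates may also
appear.

Fact (a) can fail only for bilinear terms in $W$ and for linear terms. A
bilinear in $W$ with a dressing of weight 0 or 1 must have $(x,R)=(0,2)$,
$(-1,0)$ or $(1,3)$. The SM-invariant bilinears with $x=0,\pm1$ are
\be
\begin{array}{c|cccccccc}
 & \ell H_u & \ell\ov L{}' & NN & \xi\ov\xi & N\xi & N\ov\xi & X\ov X & \Psi\ov\Delta\\
\hline
(x,R) & (0,5) & (0,0) & (0,0) & (0,1) & (-1,5) & (1,2) & (1,0) & (1,1)
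\end{array}
\ee
and none qualifies. The only singlets with $|x|\leq3$ are $N$, $\xi$ and
$\ov\xi$. A holomorphic dressing of weight at most 3 that cancels $x$ gives
total $R\in\{3,4,5\}$ for $N$, and $R\in\{4,5,0\}$ for $\xi$ and $\ov\xi$.
These terms are forbidden in $W$. Any dressing of weight at most 1 that cancels
$x$ gives $R=3$ or 4, which is forbidden in $K$. This proves (a).

For (b), let the matter monomial have total charges $P\neq0$, $r$ and $B$. By
color triality $B$ is an integer. The dressing has integer $x$, so
Eq.~(\ref{split}) forces $B=3b$ with $b$ an integer. The dressing must cancel
the $U(1)'$ charge, and $|r|\leq k$. Therefore
\be
u\geq2k+|16P+r-b|\geq16|P|+k-|b|~. \label{ineq}
\ee
No field has $|B|>1$, so $k\geq3|b|$. Thus $u\geq20$ if $|P|\geq2$ or
$|b|\geq2$. It remains to consider $P=\pm1$ with $|b|\leq1$.

Suppose $|b|=1$. Then $u\geq15+k\geq18$, which settles $K$, and also $W$ for
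$k\geq5$. A holomorphic SM invariant with $|B|=3$ and $k\leq4$ is either
$\Sigma^3$ or $\ov\Sigma^3$ times at most one singlet, or $\Sigma^2$ or
$\ov\Sigma^2$ times a colored bilinear. The second kind has $|P|\geq2$. Of the
first kind, only $\Sigma^3X$ and $\ov\Sigma^3\ov X$ have $|P|=1$. They have
$x=12$ and $-17$, so $u\geq20$.

Suppose $b=0$. Equation~(\ref{ineq}) gives $u\geq18$ for $k\geq2$. For $k=1$
the monomial is $S$ or $S^\dagger$, and again $u\geq18$. This settles $K$. In
$W$, the smallest dressing is a power of $\ov\Phi$ for $P=1$ and of $\Phi$ for
$P=-1$. It gives
\be
u=16+\sum_{i=1}^k(2+Pr_i)\geq18~.
\ee
Any other dressing adds at least 2. So we need only check the smallest
dressing of the monomials with $\sum_i(2+Pr_i)\leq3$. Apart from $S$, these
consist of two or three fields with $r_i=-P$, or of one such field and one with
$r_i=0$. From Table~\ref{tab:fields}, the complete list for $P=1$ is
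\be
\begin{array}{c|cccccc}
 & S\ov\Phi^{16} & S\xi\ov\Phi^{15} & LH_u\ov\Phi^{14} & L\ov L{}'\ov\Phi^{14}
 & LH_u\xi\ov\Phi^{13} & L\ov L{}'\xi\ov\Phi^{13}\\
\hline
R~{\rm mod}~6 & 0 & 3 & 3 & 4 & 0 & 1
\end{array}
\ee
and for $P=-1$ it is
\be
\begin{array}{c|ccc}
 & q\ov Q\,\Phi^{15} & \Delta\ov\Psi\,\Phi^{15} & \ov Q\,\ov Q\,\ov\Delta\,\Phi^{13}\\
\hline
R~{\rm mod}~6 & 5 & 1 & 1
\end{array}
\ee
None has $R=2$. This proves (b).

\subsection{The Axion Potential to All Orders}

Expand around $|\Phi|=|\ov\Phi|=v$, and measure momenta, matter fields and the
fluctuations of $\Phi$ and $\ov\Phi$ in units of $m\sim\eta^2M$. The ratios
$F_Z/M$ and $F_\Phi/\Phi$ and the gravitino mass are all of order $m$, so each
$\int d^2\theta$ supplies one power of $m$. A term of weight $u$ then gives
vertices of size at most
\be
m^4\eta^{u-4}\quad{\rm from}~K~,\qquad m^4\eta^{u-6}\quad{\rm from}~W~.
\ee
In terms built only from $\Phi$, $\ov\Phi$ and $w$, the part linear in the
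fluctuations vanishes at the minimum, and the higher parts carry no negative
power of $\eta$. By (a), no other vertex does either. By (b), each vertex that
violates $p$ carries at least $\eta^{14}$. Power divergences only renormalize
operators that we have already included.

There is one threshold between $m$ and $M$. It is the $U(1)'$ vector multiplet,
with $M_V^2\propto|\Phi|^2+|\ov\Phi|^2$. Expand any graph that contains it in
$m/M_V$. Terms with zero or negative powers of $M_V^2$ obey the counting above,
since $M_V>m$. A positive power comes from a hard subgraph. Such a subgraph is
a local gauge-invariant operator, polynomial in the fields up to logarithms,
with its dimension made up by powers of $M$. It is therefore covered by (a) and
(b).

A graph that contributes to the axion potential must contain a vertex that
violates $p$. At every loop order, up to logarithms,
\be
\delta V={\cal O}(m^4\eta^{14})={\cal O}(m^{11}/M^7)~,
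\ee
which is Eq.~(\ref{main}). Thus $U(1)_p$ is an accidental symmetry. All the
colored pairs except $\Psi,\ov\Psi$ are vector-like under it, so its QCD
anomaly is that of one flavor.

\subsection{Peccei--Quinn Symmetry Breaking}

Let $S$ have a negative soft mass squared. Let the soft masses of the matter
scalars other than $S$ and $X$ be large enough to hold them at the origin, up
to corrections of order $\eta m$. The tree-level potential is
\be
V=-m_S^2|S|^2+m_X^2|X|^2+\kappa^2|S|^4+4\kappa^2|S|^2|X|^2
+(\kappa AXS^2+{\rm H.C.})~.
\ee
Write $v_S=|\langle S\rangle|$ and $v_X=|\langle X\rangle|$. Minimizing first
over $X$ and then over $S$ gives
\be
X=-\frac{\kappa A^*S^{*2}}{m_X^2+4\kappa^2v_S^2}~,\qquad
2\kappa^2v_S^2=m_S^2+\frac{|A|^2}{4}
\left[1-\frac{m_X^4}{(m_X^2+4\kappa^2v_S^2)^2}\right]~. \label{vac}
\ee
The right side of the second equation is positive, bounded and concave in
$v_S^2$, so there is exactly one solution. The vacua form a single circle,
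parametrized by $\arg S$. The decay constant is $f_a^2=2(v_S^2+4v_X^2)$, up to
a relative correction of order $(16f_a/v)^2$. Since $v_X\leq|A|/4\kappa$,
\be
m_S^2\leq\kappa^2f_a^2\leq m_S^2+\tfrac34|A|^2~. \label{fa}
\ee
In Ref.~\cite{BCJL} the link between $f_a$ and the soft terms rests on a
one-loop quartic coupling. Here it holds at tree level and is two-sided. For
$m_S=m_X=|A|=10^{10}$~GeV and $\kappa=0.4$,
\be
v_S=2.0\times10^{10}\GeV~,\quad v_X=4.4\times10^9\GeV~,\quad
f_a=3.0\times10^{10}\GeV~.
\ee

We can now bound the tree-level coefficient in Eq.~(\ref{main}). The only
PQ-violating terms of minimal weight that survive in this vacuum are
\be
\delta K=\sum_{j=4,10,16}c_j\frac{S\,\ov\Phi^{\,j}\,\Phi^{\dagger\,16-j}}{M^{15}}
+{\rm H.C.}~,\qquad
\delta W=c\,\frac{wS\ov\Phi^{16}}{M^{14}}~. \label{leading}
\ee
The values of $j$ follow from $R=4+5j-2(16-j)\equiv0$ mod 6. The coefficients
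are superfields that include the dependence on the hidden sector. Choose $\hat
m$ so that their lowest, $F$ and $D$ components are at most $1$, $\hat m$ and
$\hat m^2$. Let $\hat m$ also bound $m$, $|w|M$ and $|F_\phi/\phi|$ for
$\phi=S,\Phi,\ov\Phi$.

Distribute $\theta^2$ and $\bar\theta^2$ over the factors. The $j$th term of
$\delta K$ gives at most $(j+2)(17-j)$ times $\hat m^2Mv_S\eta^{16}$, and these
numbers are 78, 84 and 18. The term $\delta W$ gives at most 18, and the
$U(1)'$ D-term adds less than 2. Including the conjugates, and using the QCD
topological susceptibility $\chi=(75.5~{\rm MeV})^4$~\cite{chi}, we obtain
\be
|\Delta\ov\theta|_{\rm tree}\leq\frac{400\,\hat m^2Mv_S\,\eta^{16}}{\chi}
\simeq1\times10^{-12} \label{theta}
\ee
for the benchmark with $\hat m=2m$. No small phases or factorial suppressions
are assumed. Loop contributions are of order
$\hat m^4\eta^{14}/\chi\simeq10^{-14}$, times multiplicities and loop factors.

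\section{Unification and Phenomenology}

\subsection{Gauge Coupling Unification}

Above $m$ the one-loop coefficients are $b=(51/5,7,3)$. The extra ${\bf5}+
\ov{\bf5}$'s do not change the differences $b_i-b_j$, which are those of
Ref.~\cite{BCJL}. In Appendix~\ref{app} we integrate the two-loop equations
analytically. If all the new particles have mass $10^{10}$~GeV, the couplings
meet to about $5\%$: $\alpha_i^{-1}=(22.9,21.7,21.7)$ at
$2.2\times10^{16}$~GeV.

Mass splittings of a factor of two remove this mismatch. We keep the
superpartners at $10^{10}$~GeV, and choose $2\times10^{10}$~GeV for $Q$, $L$
and $L'$. We give the four flavors $D$, $\Delta$ and $\Psi$ a geometric mean
mass of $6\times10^9$~GeV. Then
\be
\alpha_i^{-1}(7\times10^{16}\GeV)=(21.1,\,21.0,\,21.0)~,\qquad
\alpha_i^{-1}(M)=(15.2,\,16.8,\,19.1)~. \label{unif}
\ee
The remaining difference is comparable to the neglected Yukawa terms. The
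second set of values assumes no new states at the unification scale.

For $U(1)'$ we have ${\rm Tr}\,x^2\simeq1.08\times10^4$. We take $g'=0.01$, so
that the largest coupling is $33g'=0.33$ and
$M_V=2g'v=2.6\times10^{12}$~GeV. Then $1/g'^2$ falls by only $19\%$ between
$M_V$ and $M$.

\subsection{Higgs Mass}

By Eq.~(\ref{match}), the known analysis of high-scale
supersymmetry~\cite{BGSS} applies at tree level. The SM quartic coupling
vanishes at $\Lambda_\lambda\simeq2\Lambda_V$, where~\cite{Buttazzo}
\be
\log_{10}\Lambda_V=9.5+0.7\,(m_h-125.15)-1.0\,(m_t-173.34)
+0.3\,\frac{\alpha_s-0.1184}{0.0007}
\ee
with masses in GeV. The values $m_h=125.20\pm0.11$, $m_t=172.57\pm0.29$ and
$\alpha_s=0.1180\pm0.0009$~\cite{PDG} give
$\Lambda_\lambda\simeq3\times10^{10}$~GeV, uncertain by a factor of about
three. Near this scale $d\lambda/d\ln\mu\simeq-0.002$, so
$\lambda(10^{10}\GeV)\simeq0.002$ for the central values.
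Equation~(\ref{match}) reads $\lambda=0.061\cos^22\beta$, and is solved by
$\tan\beta\simeq1.2$. The measured Higgs mass thus fixes $\tan\beta$, up to
one-loop threshold corrections.

\subsection{Strings and Relics}

Suppose that the Hubble rate during inflation is below $m$, so that $\Phi$ and
$\ov\Phi$ sit at their minimum. The strings and walls of $U(1)'\times Z_6^R$
are then inflated away. At a temperature $T$, the $\Phi$-dependent free energy
near this minimum is at most of order $T^4$, while the potential is of order
$m^2v^2$. The minimum therefore survives for $T\ll\sqrt{mv}\simeq10^{12}$~GeV.
The field $S$ acquires a thermal mass squared of at least about $\kappa^2T^2$,
so the PQ symmetry is restored for $T\gtrsim m_S/\kappa\sim f_a$. These
estimates leave a window of about one decade around $10^{11}$~GeV for the
highest temperature after inflation, in which only the PQ symmetry is restored.

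The strings formed on cooling are ordinary global strings of $S$, and $X$
follows $S$ by Eq.~(\ref{vac}). The phases of the quark masses give
\be
\ov\theta={\rm const}+\arg\big(S\,\ov\Phi^{10}\Phi^{\dagger6}\big)~,
\ee
which winds once around such a string. Hence each string bounds exactly one
domain wall, as Ref.~\cite{LRS} requires.

The electromagnetic and color anomalies are in the ratio $2/3$, and the
benchmark axion mass is $190~\mu$eV~\cite{chi}. This lies in the range
$95$--$450~\mu$eV that Ref.~\cite{Saikawa} finds for post-inflation axion dark
matter, although simulations do not yet agree on the range. The bound
(\ref{theta}) is only linear in $v_S$. Lowering $\kappa$ to reach $40~\mu$eV,
for example, raises it to $5\times10^{-12}$.

The following allowed terms let the heavy particles decay. The last one is in
$K$, and powers of $M$ are omitted.
\be
\begin{array}{c|c|c||c|c|c}
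{\rm Field} & {\rm Term} & {\rm Size} & {\rm Field} & {\rm Term} & {\rm Size}\\
\hline
D & q\ov DH_d & 1 & Q & S\ov Qq\,\ov\Phi & \eta\\
L & S\ov L\ell & 1 & \Delta & w\Psi\ov\Delta\,\ov\Phi & \eta\\
L' & w\,\ell\ov L{}' & 1 & \xi & N\xi\,\Phi^2\ov\Phi & \eta\\
\Sigma & \Sigma d^c\Psi & 1 & \Psi & \ov\Psi u^cd^c\,\ov\Phi^2 & \eta^2\\
\Phi,\ov\Phi & \Phi^2H_uH_d & \eta & {\rm bino} & \ell H_u\Phi\ov\Phi & \eta^2
\end{array}
\ee
The fields $\ov X$ and $\ov\xi$ mix with $\xi$ at order one. The fields $N$ and
the heavy components of $S$ and $X$ decay through Eq.~(\ref{W}). We take the
bino to be the lightest new heavy particle, lighter also than the gravitino,
and take $\Psi$ lighter than $\Delta$. Then no decay amplitude is suppressed by
more than $\eta^2$.

The slowest rates are $\eta^4m\simeq10^{-7}$~GeV times coupling and phase-space
factors. Even if these factors are as small as $10^{-7}$, the rates exceed the
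Hubble rate at $T=1$~GeV by $10^4$. The decays are thus complete before the
axion mass turns on. In particular, $R$-parity is broken by
$\langle\Phi\ov\Phi\rangle$, and there is no stable superpartner to overclose
the universe.

\subsection{Comments}

Every field with a VEV has integer $x$. The gauge transformation $e^{2\pi
ix}=e^{-2\pi iB/3}$ is therefore unbroken, so baryon number is conserved modulo
three and the proton is stable. Neutrino masses come from the seesaw terms in
Eq.~(\ref{W}), with Yukawa couplings near $5\times10^{-3}$.

The model has limitations. The weak scale is tuned, and the signs of the soft
squared masses are inputs. The $U(1)'$ does not commute with $SU(5)$, so
Eq.~(\ref{unif}) is a unification of couplings and not an embedding in a simple
group. We have not constructed the inflaton sector or a mechanism for
baryogenesis.

\section{A Bound on Other Axion Models}
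\label{sec:bound}

Consider any three-family model with gravity-mediated supersymmetry breaking
and an Abelian gauge symmetry $G$. It may be continuous or discrete, and it may
be an $R$ symmetry. We assume the following.
\begin{itemize}
\item[(i)] The $G$--$SU(3)_C^2$ anomaly vanishes without a Green--Schwarz term.
\item[(ii)] $G$ allows SM quark Yukawa matrices of rank three, with no
insertion of $G$-charged fields.
\item[(iii)] The $\mu$ term and the masses $m_j$ of the extra colored fields
arise at tree level from monomials in SM singlets, including $w$, with
coefficients at most of order one in units of $M$.
\end{itemize}
Let $n_j$ be the contribution of the $j$th massive multiplet to $b_3$, so that
$n=\sum_jn_j$ counts the extra flavors. Regard $\mu$ and $m_j$ as functions of
the singlet fields. Then
\be
{\cal D}=\mu^{\dagger3}\prod_jm_j^{\,n_j} \label{det}
\ee
is invariant under $G$ and violates the PQ symmetry.

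To see this, write $[\,\cdot\,]$ for the charge under a phase rotation that
preserves the Yukawa and mass terms, and let $[W]=2\omega$. The gluino
contributes $6\omega$ to the color anomaly. By (ii), the six SM flavors can be
paired so that $[q]+[u^c]-2\omega=-[H_u]$ or $[q]+[d^c]-2\omega=-[H_d]$. They
contribute $-3[H_uH_d]=3[\mu]-6\omega$. The $j$th extra multiplet contributes
$-n_j[m_j]$. The terms in $\omega$ cancel, and the anomaly is
\be
3[\mu]-\sum_jn_j[m_j]=-[{\cal D}]~.
\ee
This vanishes for $G$, modulo the order for a discrete factor. It is nonzero
for the PQ symmetry.

Related counting arguments are known. A $Z_N$ needs at least $N$ KSVZ quarks
when the PQ field has unit charge~\cite{LRS}. In the non-supersymmetric models
of Ref.~\cite{Big}, the total number of quarks bounds the dimension of the
leading operator. Equation~(\ref{det}) is the supersymmetric counterpart, and
it covers $R$ symmetries and masses from non-renormalizable terms.

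No such $G$ can forbid the term $Z^\dagger Z\,{\cal D}/M^{n+3}$ in $K$. With a
generic coefficient and phase it gives
\be
\Delta\ov\theta\gtrsim\frac{m^2|{\cal D}|}{\chi M^{n+1}}
=\frac{\ov m^{\,n+5}}{\chi M^{n+1}}~. \label{floor}
\ee
Here $\ov m$ is the geometric mean of the $n+5$ masses in $m^2|{\cal D}|$,
normalized at $M$. For $\ov m=10^{10}$~GeV the right side is $9\times10^{10}$
for $n=3$, which is the matter content of Ref.~\cite{BCJL}. It is
$1.5\times10^{-6}$ for $n=5$ and $6\times10^{-15}$ for $n=6$. Thus $n\geq6$ is
necessary whenever $\ov m\gtrsim4\times10^9$~GeV.

Our model attains this bound. It has ${\cal D}\propto
S\ov\Phi^{10}\Phi^{\dagger6}$, which is the $j=10$ term in Eq.~(\ref{leading}),
and by (b) no term is of lower order.

For comparison, suppose that $G$ is not an $R$ symmetry and that $\mu$ is
neutral, as in Ref.~\cite{BCJL}. Then $\prod_jm_j^{n_j}$ is allowed in $W$ and
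gives $\delta V\sim m^{n+1}/M^{n-3}$, so ten extra flavors are needed. Four
more ${\bf5}+\ov{\bf5}$'s would lower each $\alpha_i^{-1}(M)$ in
Eq.~(\ref{unif}) by 12 at one loop, leaving $\alpha_1^{-1}(M)\simeq3$.

The bound does not apply if the Yukawa couplings themselves carry $G$ charge,
or if $\mu$ is generated only radiatively. Fewer flavors may suffice in those
cases.

\section{Conclusions}

We constructed a KSVZ model with superpartners near $10^{10}$~GeV whose PQ
symmetry follows from a gauged $U(1)'\times Z_6^R$, without the Green--Schwarz
mechanism. The charge decomposition (\ref{split}) reduces the quality problem,
for all operators and all loop orders, to a short finite check. The result is
$\delta V={\cal O}(m^{11}/M^7)$ and $\Delta\ov\theta\lesssim10^{-12}$. Under
the assumptions of Section~\ref{sec:bound}, no model with six extra flavors has
a higher power, and no model with fewer has adequate quality at this scale.

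The decay constant is fixed by the soft terms at tree level. The gauge
couplings can unify and remain perturbative up to the Planck scale, and the
Higgs mass is accommodated. If the universe reheats to about $10^{11}$~GeV, the
cosmology is that of a single KSVZ quark with one wall per string, and the
axion is the only new long-lived particle.

\appendix
\section{Running of the Gauge Couplings}
\label{app}

With $g_1^2=\frac53g_Y^2$, the two-loop equations are
\be
\frac{d\alpha_i^{-1}}{d\ln\mu}=-\frac{b_i}{2\pi}
-\frac{1}{8\pi^2}\sum_jB_{ij}\alpha_j~.
\ee
We omit the Yukawa and $U(1)'$ terms. A Yukawa coupling $y$ shifts the
$\alpha_i^{-1}$ at the unification scale by at most about $0.1\,y^2$. Inserting
the one-loop solution $a_i(\mu)=\alpha_i^{-1}(\mu_0)-(b_i/2\pi)\ln(\mu/\mu_0)$
in the two-loop term gives
\be
\alpha_i^{-1}(\mu)=a_i(\mu)-\frac1{4\pi}\sum_j\frac{B_{ij}}{b_j}
\ln\frac{\alpha_j^{-1}(\mu_0)}{a_j(\mu)}~.
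\ee
The SM coefficients are $b=(41/10,-19/6,-7)$ and $B^{\rm SM}$ below. Above $m$
we add three ${\bf5}+\ov{\bf5}$ to the coefficients of Ref.~\cite{BCJL}, and
obtain $b=(51/5,7,3)$ and $B$:
\be
B^{\rm SM}=\begin{pmatrix}199/50&27/10&44/5\\9/10&35/6&12\\11/10&9/2&-26\end{pmatrix},
\qquad
B=\begin{pmatrix}237/25&57/5&136/5\\19/5&67&40\\17/5&15&82\end{pmatrix}.
\ee

We start at $\mu_0=173.34$~GeV with $g_Y=0.3583$, $g_2=0.6478$ and
$g_3=1.1648$, the last for $\alpha_s(M_Z)=0.1180$~\cite{Buttazzo}. The change
from the $\ov{\rm MS}$ to the $\ov{\rm DR}$ scheme adds $-(0,2,3)/12\pi$ to the
$\alpha_i^{-1}$. A multiplet of mass $m_j$ adds $(\Delta b_i/2\pi)\ln(m_j/m)$.
The total is $\Delta b=(2,6,2)$ for $Q$, $L$ and $L'$, and
$\Delta b=(8/5,0,4)$ for $D$, $\Delta$ and $\Psi$. The steps leading to
Eq.~(\ref{unif}) are as follows.
\begin{center}
\renewcommand{\arraystretch}{0.8}
\begin{tabular}{|l|r|r|r|}
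\hline
 & $\alpha_1^{-1}$ & $\alpha_2^{-1}$ & $\alpha_3^{-1}$\\
\hline
Input at $173.34$~GeV & 58.73 & 29.95 & 9.26\\
One-loop value at $10^{10}$~GeV & 47.07 & 38.95 & 29.17\\
\quad two-loop term & $-0.15$ & $-0.20$ & $0.30$\\
\quad change of scheme & 0 & $-0.05$ & $-0.08$\\
\quad thresholds & 0.09 & 0.66 & $-0.10$\\
Initial value above $m$ & 47.01 & 39.36 & 29.29\\
\hline
One-loop value at $7\times10^{16}$~GeV & 21.42 & 21.80 & 21.77\\
\quad two-loop term & $-0.35$ & $-0.79$ & $-0.77$\\
\hline
One-loop value at $M$ & 15.66 & 17.85 & 20.07\\
\quad two-loop term & $-0.46$ & $-1.04$ & $-0.99$\\
\hline
\end{tabular}
\end{center}

\end{document}
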